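# All bounded representations of the quantum "ax+b" group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rowicka-Kudlicka found all unitary solutions of $(\mathrm{id}\otimes\Delta)V=V_{12}V_{13}$ for the Woronowicz–Zakrzewski quantum "ax+b" group. We find all bounded solutions, without assuming unitarity, invertibility or continuity. They are given by her formula with a sectorial operator in place of a positive one. We deduce that her theorem remains true when "unitary" is weakened to "non-degenerate and of norm at most 1", and that the constant 1 is sharp. We obtain the same classification for the positive quantum "ax+b" group. There, non-degenerate contractive representations need not be unitary, which answers a question of Brannan and Youn in the negative.

## 1. Known results and what is new

A *representation* of a locally compact quantum group $(M,\Delta)$ on a Hilbert space $K$ is any $V\in B(K)\bar\otimes M$ with
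$$(\mathrm{id}\otimes\Delta)V=V_{12}V_{13}.$$
Equivalently, $\pi(\omega)=(\mathrm{id}\otimes\omega)V$ is a completely bounded homomorphism of the convolution algebra $M_*$. We call $V$ *non-degenerate* if $\pi(M_*)K$ is total in $K$. Similarity means conjugation by $S\otimes1$, with $S$ bounded and invertible.

Let $G$ be the quantum "ax+b" group of [WZ], with generators $a,b,\beta$. Rowicka-Kudlicka [R1, R2] proved that its unitary representations are exactly
$$V=F_\hbar\big(d\otimes b,\,(\delta\otimes\beta)1_{\{d\otimes b<0\}}\big)^*\,e^{\frac i\hbar\log c\otimes\log a}.\tag{1}$$
Here $F_\hbar$ is Woronowicz's quantum exponential function [W], and $(c,d,\delta)$ is a *$G$-triple*. This means that the three operators are selfadjoint, $c>0$, $c^{it}dc^{-it}=e^{\hbar t}d$, $\delta$ commutes with $c$ and anticommutes with $d$, and $\delta^2=1_{\{d\ne0\}}$. For an "az+b" analogue see [PS].

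Beyond the unitary case, the best results I know are the following.

- Brannan, Daws and Samei [BDS] proved that isometric representations are unitary, and that invertible representations of amenable quantum groups are similar to unitary ones. Combined with (1), this reaches only invertible solutions.
- Brannan and Youn [BY] showed that the Day–Dixmier theorem fails for some compact quantum groups. They asked whether every non-degenerate representation of a locally compact quantum group with $\|V\|\le1$ is unitary. This is the completely contractive case of [BY, Question 1], and Question (1) of [KY].
- Khosravi and Youn [KY] answered this affirmatively for compact and for discrete quantum groups. In those two classes they also constructed non-unitarizable representations of norm close to 1.

Theorem 1 below classifies *all* representations of $G$, and of the positive quantum "ax+b" group $G^+$ of [Ip, DSSV]. Theorems 2 and 3 determine the contractive ones. The Brannan–Youn question has a positive answer for $G$ and a negative answer for $G^+$.

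The factorization in Section 4 adapts the method of [R1], which goes back to Woronowicz. The new step is to turn the quantum exponential equation into a resolvent identity. This step does not use unitarity.

## 2. Setting and results

### The quantum dilogarithm

Let $0<\hbar<2\pi$ and $Q=\pi+\hbar/2$. Faddeev's function
$$\Phi(z)=\exp\int_{\mathbb R+i0}\frac{e^{-i\zeta z}}{4\sinh(\pi\zeta)\sinh(\hbar\zeta/2)}\frac{d\zeta}{\zeta}\qquad(|\operatorname{Im}z|<Q)$$
is the reciprocal of Woronowicz's $V_{2\pi/\hbar}$. We use the following standard properties [FKV, W].

**(P1)** $\Phi$ is meromorphic on $\mathbb C$. Its poles are the points $i(Q+p\hbar+2\pi q)$ with integers $p,q\ge0$, and its zeros are their negatives. The pole $iQ$ is simple. Moreover,
$$\Phi(z)\overline{\Phi(\bar z)}=1,\qquad \Phi(z-i\pi)=(1+e^{2\pi z/\hbar})\Phi(z+i\pi).$$

**(P2)** Put $\kappa=1/(2\sin(\hbar/2))>0$. For some $\varepsilon>0$, uniformly for $z=x+iy$ with $y$ bounded,
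$$\Phi(z)=1+i\kappa e^z+O(e^{(1+\varepsilon)x})\quad(x\to-\infty),\qquad |\Phi(z)|\asymp e^{-xy/\hbar}\quad(x\to+\infty).$$

**(P3)** There is a constant $C\ne0$ such that, for $0<\hbar\operatorname{Im}\zeta<\eta<Q$,
$$\hat\Phi(\zeta):=\int_{\mathbb R+i\eta}\Phi(z)e^{-i\zeta z}dz=\frac{Ce^{Q\zeta}}{\Phi(\hbar\zeta-iQ)}.$$

### The two quantum groups

We treat both groups at once, with the following notation.

- For $G^+$: $0<\hbar<2\pi$, $m=1$ and $\alpha=Q$. The index $j$ takes only the value $0$, and $\sigma_0=1$, $e_0=\Phi$.
- For $G$: $\hbar=\pi/n$ with $n\ge3$ odd, $m=2$ and $\alpha=\hbar/2$. Here $\sigma_0=1$, the Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and
$$e_0(z)=\tfrac12\big(\Phi(z)+\Phi(z+i\pi)\big),\qquad e_3(z)=\tfrac12\big(\Phi(z)-\Phi(z+i\pi)\big),$$
$$e_1(z)=e_2(z)=-\tfrac i2e^{nz}\Phi(z+i\pi).$$

In both cases $e_j(-\infty)=\delta_{j0}$, and $e_j(x+iy)=O(e^{-xy/\hbar})$ as $x\to+\infty$. On a strip slightly wider than $0\le\operatorname{Im}z\le\alpha$, the only singularity of $e_j$ is a simple pole at $i\alpha$.

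On $H=L^2(\mathbb R)\otimes\mathbb C^m$ let $X$ be multiplication by $x$, and put $P=-i\hbar\,d/dx$ and $Y=P-X$. The generators of $G$ are $a=e^P$, $b=e^X\sigma_3$ and $\beta=\sigma_1$. For $c>0$ write $\chi_c=e^{\frac i\hbar\log c\otimes P}$.

By definition, $\overline{F_\hbar(r,\rho)}$ equals $\Phi(\log r)$ for $r>0$, and $(1-i\rho|r|^n)\Phi(\log|r|+i\pi)$ for $r<0$. Hence for injective $d$ formula (1) reads
$$V=\Big(\sum_je_j(\log|d|\otimes1+1\otimes X)\,s_j\otimes\sigma_j\Big)\chi_c,\tag{2}$$
where $s_0=1$, $s_1=\delta$, $s_3=\operatorname{sign}d$ and $s_2=is_1s_3$. For $d=0$ it reads $V=\chi_c$.

The multiplicative unitary of either group is
$$W=F\,e^{-\frac i\hbar X\otimes P},\qquad F=\sum_je_j(Y\otimes1+1\otimes X)\,\hat\sigma_j\otimes\sigma_j.$$
Here $\hat\sigma_j=\sigma_j$ for $j=0,3$ and $\hat\sigma_j=(-1)^{(n-3)/2}\sigma_j$ for $j=1,2$. Thus $\sigma_j\mapsto\hat\sigma_j$ is an automorphism of $M_m(\mathbb C)$.

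With $\Delta(x)=W(x\otimes1)W^*$, the pair $(B(H),\Delta)$ is a locally compact quantum group ([WZ, VD] for $G$, and [Ip, DSSV] for $G^+$). We need only two consequences. First, $W$ is a representation. Second, there is a unitary antipode $R$, that is, an involutive $*$-antiautomorphism with $\Delta R=\mathrm{flip}\circ(R\otimes R)\Delta$.

### Functional calculus

Let $\Sigma_\gamma=\{re^{i\theta}:r\ge0,\ 0\le\theta\le\gamma\}$. Fix $\lambda_0=-e^{i\alpha/2}\notin\Sigma_\alpha$, and put $\psi(z)=e^z/(e^z-\lambda_0)^2$.

Suppose that $c>0$ is selfadjoint, $T$ is closed, and
$$c^{it}Tc^{-it}=e^{\hbar t}T\quad(t\in\mathbb R),\qquad \operatorname{Sp}T\subset\Sigma_\gamma\tag{3}$$
for some $\gamma\le\alpha$. Then $\|\lambda(\lambda-T)^{-1}\|$ is constant along rays, so a rotation of $T$ is sectorial. We recall some facts from [H, Ch. 2].

The operator $T$ is densely defined, and $K=\ker T\dotplus\overline{\operatorname{ran}T}$ is a topological direct sum. If $g$ is holomorphic and exponentially decaying on a strip slightly wider than $0\le\operatorname{Im}z\le\gamma$, then
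$$g(\log T)=\frac1{2\pi i}\oint g(w)\,e^w(e^w-T)^{-1}dw,\tag{4}$$
where the contour is the boundary of an intermediate strip.

If $T$ is injective, the subspace $\mathcal C=\bigcap_N\operatorname{ran}\psi(\log T)^N$ is dense and invariant under $c^{it}$. The rule $g(\log T)\psi(\log T)^N=(g\psi^N)(\log T)$ then extends (4) to functions of at most exponential growth. This extension is a homomorphism into the algebra $\operatorname{End}(\mathcal C)$ of linear maps of $\mathcal C$.

**Definition.** A *sectorial triple* $(c,T,s)$ consists of:

- operators $c,T$ satisfying (3) for some $\gamma<\alpha$, with $T$ injective;
- a unital homomorphism $s:M_m(\mathbb C)\to\operatorname{End}(\mathcal C)$ such that each $s_j=s(\sigma_j)$ commutes with $c^{it}$ and with the resolvents of $T$, and $s_j\psi(\log T)$ is bounded.

For $G^+$ the datum $s$ is trivial. The bounded operators $s_j\psi(\log T)$ commute with the integrals (4), so the $s_j$ commute with the whole calculus.

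The triple is *admissible* if the operators $s_je_j(\log T)$ are bounded. In that case we put
$$f_j(u)=s_je_j(u+\log T)=c^{iu/\hbar}f_j(0)c^{-iu/\hbar},\qquad V(c,T,s)=\Big(\sum_jf_j(X)\sigma_j\Big)\chi_c.$$
This is formula (2) with $T$ in place of $|d|$.

### Results

**Theorem 1.** The following hold for both $G$ and $G^+$.

(a) For every admissible triple, $V(c,T,s)$ is a non-degenerate representation.

(b) Every representation is similar to $0\oplus\chi_{c_0}\oplus V(c,T,s)$ for some $c_0>0$ and some admissible triple. Any summand may be absent. Each summand is unique up to similarity.

(c) A bounded operator intertwines $V(c,T,s)$ and $V(c',T',s')$ if and only if it intertwines $c^{it}$, the resolvents of $T$, and the $s_j$ with their primed versions.

(d) Every sectorial triple with $1\notin\operatorname{Sp}T$ is admissible.

For $0\le\theta<\alpha$ put
$$W_\theta=V(e^{-X},e^{i\theta}e^Y,\hat\sigma),$$
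so that $W_0=W$. This family is analogous to the interpolated representations of [KY].

**Theorem 2.** Every non-degenerate representation of $G$ with $\|V\|\le1$ is unitary and has the form (1).

The constant 1 is sharp. The representations $W_\theta$, $0<\theta<\hbar/2$, are non-degenerate, topologically irreducible, pairwise non-similar and non-invertible, and $\|W_\theta\|\to1$ as $\theta\to0$.

**Theorem 3.** The non-degenerate representations of $G^+$ on $K$ with $\|V\|\le1$ are in bijection with the pairs $(c,D)$ such that $c>0$, $iD$ generates a contraction semigroup, and $c^{it}Dc^{-it}=e^{\hbar t}D$. Writing $D=0\oplus T$ with $T$ injective, and correspondingly $c=c_0\oplus c_1$, the representation is $\chi_{c_0}\oplus V(c_1,T)$.

In particular, for $0<\theta\le\pi$, the operator $W_\theta$ is a non-degenerate contractive representation of $G^+$ that is not unitary, and not even invertible.

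The pairs $(c,D)$ in Theorem 3 are precisely the strongly continuous contractive representations of the *classical* semigroup $\{x\mapsto ax+b:a>0,\ b\ge0\}$.

## 3. A Fourier lemma

In the following definitions, $\varepsilon>0$ may depend on the function.

- $\mathcal K$ consists of the functions that are holomorphic and $O(e^{-\varepsilon|\operatorname{Re}u|})$ on $|\operatorname{Im}u|<\varepsilon$. It is invariant under the Fourier transform, contains the Gaussians, and lies in the Schwartz space.
- $\mathcal E_0$ consists of the functions that are holomorphic and $O(e^{-\varepsilon|\operatorname{Re}z|})$ on $-\varepsilon<\operatorname{Im}z<\alpha+\varepsilon$.
- $\mathcal E=\mathcal E_0+\mathbb C(\lambda_0-e^z)^{-1}$. This is an algebra, and it contains $(\lambda-e^z)^{-1}$ for every $\lambda\notin\Sigma_\alpha$.

For $k\in L^1(\mathbb R)$ and $0\le\operatorname{Im}z<\alpha$ put $(k\star e_j)(z)=\int k(u)e_j(u+z)\,du$.

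**Lemma 4.** If $k\in L^1(\mathbb R)$ and $k\star e_j=0$ on $\mathbb R$, then $k=0$. After analytic continuation, $k\mapsto k\star e_j$ maps $\mathcal K$ onto $\mathcal E$ if $j=0$, and onto $\mathcal E_0$ if $j\ne0$.

*Proof.* For $G^+$ we have $\hat e_0=\hat\Phi$. For $G$, (P3) gives
$$\hat e_0=\tfrac12(1+e^{-\pi\zeta})\hat\Phi,\qquad \hat e_3=\tfrac12(1-e^{-\pi\zeta})\hat\Phi,\qquad \hat e_1=\hat e_2=\frac{C'e^{\hbar\zeta/2}}{\Phi(\hbar\zeta-i\hbar/2)},$$
with $C'\ne0$. By (P1), on $|\operatorname{Im}\zeta|<1/2$ the $\hat e_j$ have no zeros and no poles, except that $\hat e_0$ has a simple pole at $0$. By (P2), on this strip
$$|\hat e_j(\zeta)|\asymp e^{\alpha\operatorname{Re}\zeta}\quad(\operatorname{Re}\zeta\to-\infty),\qquad |\hat e_j(\zeta)|\asymp e^{\hbar\operatorname{Re}\zeta\operatorname{Im}\zeta}\quad(\operatorname{Re}\zeta\to+\infty).\tag{5}$$

If $k\star e_j$ vanishes on $\mathbb R$, then by reflection it vanishes on each line $\operatorname{Im}z=\eta\in(0,\alpha)$. On such a line $e_j'$ is integrable, and its Fourier transform is nonzero almost everywhere. Hence $k=0$.

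Shifting contours shows that the Fourier transforms of elements of $\mathcal E_0$ are exactly the functions that are holomorphic on some strip $|\operatorname{Im}\zeta|<\varepsilon$ and are
$$O\big(e^{-\varepsilon|\operatorname{Re}\zeta|}\min(1,e^{\alpha\operatorname{Re}\zeta})\big)$$
at infinity. For $\mathcal E$ a simple pole at $0$ is allowed in addition. To see this, subtract a multiple of $\int_z^\infty e^{-w^2}dw$, whose transform is $i\sqrt\pi\,e^{-\zeta^2/4}/\zeta$.

For $k\in\mathcal K$ and small $\operatorname{Im}\zeta>0$, the transform of $k\star e_j$ is $\hat k(-\zeta)\hat e_j(\zeta)$. By (5), multiplication by $\hat e_j$ maps $\mathcal K$ bijectively onto the class just described. Indeed, the factors $e^{\pm\hbar\operatorname{Re}\zeta\operatorname{Im}\zeta}$ are absorbed by narrowing the strip. ∎

## 4. Reduction to an exponential equation

Let $\mathcal N=L^\infty(\mathbb R)\otimes M_m(\mathbb C)\subset B(H)$. The formula for $W$ gives
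$$\Delta(e^{itP})=e^{itP}\otimes e^{itP},\qquad \Delta(x)=F(x\otimes1)F^*\quad(x\in\mathcal N).$$
Put $\rho_t=\operatorname{Ad}e^{-itX}$ and $\ell_t=\operatorname{Ad}e^{itP}\circ\rho_t$. Both send $P$ to $P+\hbar t$. The first fixes $X$, and the second sends $X$ to $X+\hbar t$. Checking on $e^{itP}$ and on $\mathcal N$ gives
$$(\mathrm{id}\otimes\rho_t)\Delta=\Delta\rho_t,\qquad(\rho_t\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes\ell_t)\Delta.\tag{6}$$

Call an operator $V$ *covariant* if, for some $c>0$ and bounded operators $f_j(0)$,
$$V=f\chi_c,\qquad f=\sum_jf_j(X)\sigma_j,\qquad f_j(u)=c^{iu/\hbar}f_j(0)c^{-iu/\hbar}.$$
The functions $f_j$ are then bounded and strongly continuous. The operator $W$ is covariant, with $f_j(u)=e_j(u+Y)\hat\sigma_j$.

**Lemma 5.** Every representation is similar to $0\oplus V'$, with $V'$ non-degenerate and covariant. If $\|V\|\le1$, no similarity is needed.

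*Proof.* Take a unit vector $\xi\in C_c^\infty(\mathbb R,\mathbb C^m)$, and put $\xi_l(x)=l^{-1/2}\xi((x+l^2)/l)$. The supports of the $\xi_l$ move to $-\infty$, and $P\xi_l\to0$. Hence $W(\eta\otimes\xi_l)-\eta\otimes\xi_l\to0$ for every $\eta\in H$. The vector states $\epsilon_l$ of the $\xi_l$ therefore form a right approximate identity for convolution. The states $\epsilon_l\circ R$ form a left one.

Let $E$ and $E'$ be the weak limits of $\pi(\epsilon_l)$ and $\pi(\epsilon_l\circ R)$ along a fixed free ultrafilter. Then $\pi(\omega)E=\pi(\omega)=E'\pi(\omega)$, so $E'=E'E=E$. Thus $E$ is an idempotent with $\|E\|\le\|V\|$. The representation is zero on $\ker E$ and non-degenerate on $\operatorname{ran}E$. We may therefore assume $E=1$.

Let $U_t$ be the weak limit of $\pi(\epsilon_l\circ\rho_t)$. By (6),
$$\pi(\omega)U_t=\pi(\omega\circ\rho_t),\qquad U_t\pi(\omega)=\pi(\omega\circ\ell_t).\tag{7}$$
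By non-degeneracy, $U_t$ is a strongly continuous group, and $\|U_t\|\le\|V\|$. By Sz.-Nagy's theorem it is unitary after a similarity, say $U_t=c^{it}$. If $\|V\|\le1$, then $E$ is already orthogonal and $U_t$ is already unitary.

Put $f=V\chi_c^*$. Then (7) says
$$(\mathrm{id}\otimes\rho_t)f=f,\qquad(\mathrm{id}\otimes\ell_t)f=(c^{it}\otimes1)f(c^{-it}\otimes1).$$
So $e^{-\frac i\hbar\log c\otimes X}fe^{\frac i\hbar\log c\otimes X}$ commutes with all $1\otimes e^{itX}$ and $1\otimes e^{itP}$. It therefore has the form $\sum_jf_j(0)\otimes\sigma_j$, and $V$ is covariant. ∎

Since $\chi_c$ is a representation, a covariant $V$ is a representation if and only if
$$(\mathrm{id}\otimes\Delta)f=\sum_{i,j}f_i(X_1)\,f_j(P_1+X_2)\,\sigma_i\otimes\sigma_j.\tag{8}$$
The subscripts on $X$ and $P$ refer to the two copies of $H$.

We now slice (8). Identify $\nu\in\mathcal N_*$ with a family $\nu_j\in L^1(\mathbb R)$, so that $(\mathrm{id}\otimes\nu)f=\sum_j\int\nu_jf_j$. Let $\varrho$ be an operator on $L^2(\mathbb R^2)$ with Schwartz kernel $\varrho(u',x';u,x)$. Such an operator is of trace class. Put
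$$\tilde\varrho(p,x';u,x)=\frac1{2\pi\hbar}\int e^{-ipu'/\hbar}\varrho(u',x';u,x)\,du',$$
$$k_\varrho(u,v)=\int e^{iu(v-x)/\hbar}\,\tilde\varrho(v-x,x;u,x)\,dx.$$
Let $\Omega=\operatorname{Tr}(\varrho\,\cdot)\otimes\operatorname{tr}(\sigma_i\,\cdot)\otimes\operatorname{tr}(\sigma_j\,\cdot)$, where $\operatorname{tr}$ is the normalized trace. Applying $\mathrm{id}\otimes\Omega$ to (8) gives
$$\sum_r\int\nu_r(u)f_r(u)\,du=\iint k_\varrho(u,v)f_i(u)f_j(v)\,du\,dv,\qquad\nu=\Omega\circ\Delta|_{\mathcal N}.\tag{9}$$
The right side is computed by Fourier inversion when $\varrho$ has rank one, and by continuity in general. The functional $\nu$ does not depend on $V$.

**Lemma 6 (transfer principle).** Let $\Lambda(f)$ be a finite sum of terms $\iint k(u,v)f_i(u)f_j(v)\,du\,dv$ with $k$ Schwartz, and terms $\int k(u)f_j(u)\,du$ with $k\in L^1$. If $\Lambda$ vanishes for $W$, then it vanishes for every covariant representation.

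*Proof.* Every Schwartz function $k$ equals some $k_\varrho$. Indeed, take
$$\tilde\varrho(p,x';u,x)=e^{-iup/\hbar}k(u,p+x)\varphi(x)\varphi(x'),$$
where $\varphi$ is a Gaussian with $\int\varphi^2=1$.

By (9), there is therefore a single $\nu\in\mathcal N_*$ such that $\Lambda(f)=\sum_j\int\nu_jf_j$ for all covariant representations. For $W$ this equals $\sum_j(\nu_j\star e_j)(Y)\hat\sigma_j$. If it is zero, then each $\nu_j\star e_j$ vanishes on $\mathbb R$. Lemma 4 gives $\nu=0$. ∎

## 5. Proof of Theorem 1

Consider the algebra
$$\mathcal D=\Big\{\sum_jg_j\sigma_j:\ g_0\in\mathcal E,\ g_j\in\mathcal E_0\text{ for }j\ne0\Big\}.$$
By Lemma 4, each $g\in\mathcal D$ is uniquely of the form $\sum_j(k_j\star e_j)\sigma_j$ with $k_j\in\mathcal K$. For covariant $V$ define
$$\Psi(g)=\sum_j\int k_j(u)f_j(u)\,du.$$
Then $c^{it}\Psi(g)c^{-it}=\Psi(g(\cdot+\hbar t))$. Each $f_j(u)$ is a strong limit of elements of $\Psi(\mathcal D)$. For $W$ we have $\Psi(g)=\sum_jg_j(Y)\hat\sigma_j$.

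### Existence in (b)

By Lemma 5, we may assume that $V$ is a non-degenerate covariant representation.

**Step 1: multiplicativity.** The identity $\Psi(g)\Psi(g')=\Psi(gg')$ holds for $W$. By Lemma 6 it holds for $V$. We also claim that
$$f_j(0)\Psi(g)=\Psi(ge_j\sigma_j)\qquad\text{whenever }g\in\mathcal E\text{ and }ge_j\sigma_j\in\mathcal D.\tag{10}$$
Write $g=k\star e_0$ and $ge_j=k'\star e_j$, and let $Z$ be the difference of the two sides. For a Schwartz function $\varphi$,
$$\int\varphi(u)c^{iu/\hbar}Zc^{-iu/\hbar}du=\iint\varphi(u)k(v-u)f_j(u)f_0(v)\,du\,dv-\int(\varphi*k')(v)f_j(v)\,dv.$$
This vanishes for $W$, hence for $V$ by Lemma 6. Since $\varphi$ is arbitrary, $Z=0$.

**Step 2: the generator.** For $\lambda\notin\Sigma_\alpha$ put $J(\lambda)=\Psi((\lambda-e^z)^{-1})$. By Step 1, $J$ satisfies the resolvent identity.

Let $g\in\mathcal E_0$ and $r_w(z)=e^w/(e^w-e^z)$. Since $\alpha<2\pi$, Cauchy's formula gives $g=\frac1{2\pi i}\oint g(w)r_w\,dw$, over the boundary of a strip slightly wider than $0\le\operatorname{Im}z\le\alpha$.

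Write $r_w=k_w\star e_0$. Along each of the two boundary lines, the $k_w$ are translates of one function. Hence $\frac1{2\pi i}\oint g(w)k_w\,dw$ converges in $L^1$. By Lemma 4 it is the element of $\mathcal K$ representing $g$. Therefore
$$\Psi(g)=\frac1{2\pi i}\oint g(w)e^wJ(e^w)\,dw\qquad(g\in\mathcal E_0).\tag{11}$$
Also, for small $\varepsilon>0$,
$$\Psi(g\sigma_j)=\Psi\big(g\cosh(\varepsilon z)\sigma_j\big)\,\Psi\big(1/\cosh(\varepsilon z)\big)\qquad(g\in\mathcal E_0).\tag{12}$$

The subspace $L=\ker J(\lambda)$ is independent of $\lambda$ and invariant under $c^{it}$. By (11) and (12), all of $\Psi(\mathcal D)$ vanishes on $L$. So do all $f_j(u)$, and hence all $\pi(\omega)$. Since $E=1$, we get $L=0$.

Thus $J(\lambda)=(\lambda-D)^{-1}$ for a closed operator $D$. It satisfies (3) with $\gamma=\alpha$. Consequently
$$K=K_0\dotplus K_1,\qquad K_0=\ker D,\qquad K_1=\overline{\operatorname{ran}D}.$$
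Both summands are invariant under $c^{it}$. They are also invariant under $\Psi(\mathcal D)$, which commutes with $J$, and hence under the $f_j(u)$.

On $K_0$, (11) and (12) give $\Psi(g)=g_0(-\infty)$. So $f_j=\delta_{j0}$ there, and $V$ restricts to $\chi_{c_0}$ with $c_0=c|_{K_0}$.

From now on we work on $K_1$, where $T=D|_{K_1}$ is injective. By (11), $\Psi(g)=g(\log T)$ for $g\in\mathcal E$.

**Step 3: the operators $s_j$.** The operator $\psi(\log T)$ is a bijection of $\mathcal C$, and $\Psi(\mathcal D)$ preserves $\mathcal C$. On $\mathcal C$ define
$$s_j=\Psi(\psi\sigma_j)\,\psi(\log T)^{-1}.$$
By multiplicativity, $s$ is a unital homomorphism commuting with the resolvents of $T$, and
$$\Psi(g)=\sum_js_jg_j(\log T)\qquad(g\in\mathcal D).\tag{13}$$
Applying (13) to $\psi(\cdot+\hbar t)\sigma_j$ shows that $c^{it}s_jc^{-it}=s_j$.

**Step 4: the spectrum.** Let
$$g(z)=\frac{e^z-e^{i\alpha}}{(e^z-\lambda_0)^2}.$$
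Its zero at $i\alpha$ cancels the pole of $e_j$. So $ge_j\sigma_j\in\mathcal D$ for every $j$, and $(ge_0)(i\alpha)\ne0$.

Suppose that $e^{i\alpha}\in\operatorname{Sp}T$. It is then a boundary point of the spectrum, so there are unit vectors $\eta_l$ with $(T-e^{i\alpha})\eta_l\to0$. By (4) and dominated convergence,
$$\big(h(\log T)-h(i\alpha)\big)\eta_l\to0\qquad(h\in\mathcal E).$$
Thus $g(\log T)\eta_l\to0$, whereas $(ge_0)(\log T)\eta_l\not\to0$. This contradicts (10), because $f_0(0)$ is bounded.

The spectrum is closed and invariant under dilations. Hence $\operatorname{Sp}T\subset\Sigma_\gamma$ for some $\gamma<\alpha$, and $(c,T,s)$ is a sectorial triple.

Now $1/g$ belongs to the calculus of $T$, so $g(\log T)$ is a bijection of $\mathcal C$. By (10) and (13), $f_j(0)=s_je_j(\log T)$ on $\mathcal C$. So the triple is admissible, and $V$ restricts to $V(c,T,s)$ on $K_1$. A final similarity makes $K_0$ and $K_1$ orthogonal.

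### Part (a)

Let $(c,T,s)$ be admissible. For small $\varepsilon>0$ and real $u$,
$$|e_j(u+w)|\le C_\varepsilon e^{\varepsilon(|u|+|\operatorname{Re}w|)/\hbar}\qquad(-\varepsilon\le\operatorname{Im}w\le\gamma+\varepsilon).$$
By Fubini's theorem, integration in $u$ against an exponentially decaying function therefore commutes with the calculus on $\mathcal C$. In particular (13) holds.

Take $\varrho=|\xi\rangle\langle\eta|$, where $\xi,\eta$ are translates of a Gaussian on $\mathbb R^2$. The resulting functionals $\Omega$ are total in $B(H\otimes H)_*$. So to prove (8) it suffices to prove (9) for them.

In this case $k=k_\varrho$ is a complex Gaussian. Put
$$h(z)=\iint k(u,v)e_i(u+z)e_j(v+z)\,du\,dv.$$
Fix $y\in(0,\alpha)$. On the line $\operatorname{Im}z=y$,
$$h(z)=\iint_{(\mathbb R+iy)^2}k(u-z,v-z)e_i(u)e_j(v)\,du\,dv.$$
The right side is entire in $z$. On $\mathbb R+iy$, each $e_j$ tends exponentially fast to $0$ at $+\infty$ and to $\delta_{j0}$ at $-\infty$. Hence $h\sigma_i\sigma_j\in\mathcal D$.

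Equation (9) holds for $W$, where it says $\sum_r(\nu_r\star e_r)\sigma_r=h\sigma_i\sigma_j$. By Lemma 4, each $\nu_r$ lies in $\mathcal K$. So for our $f$, the left side of (9) is
$$\Psi(h\sigma_i\sigma_j)=s_is_jh(\log T).$$
By Fubini's theorem, the right side equals the same operator on $\mathcal C$. Thus $V(c,T,s)$ is a representation.

By (P2) and (4), $f_j(u)\to\delta_{j0}$ pointwise on $\mathcal C$ as $u\to-\infty$. By boundedness the convergence is strong. Hence $\pi(\epsilon_l)\to1$ weakly, which gives non-degeneracy.

### Part (c) and uniqueness in (b)

For a non-degenerate covariant representation, (7) forces $U_t=c^{it}$. An intertwiner therefore intertwines $c^{it}$, then the $f_j$, and then $\Psi$. By (13) it intertwines the resolvents and the $s_j$. The converse follows from the definition of $V(c,T,s)$.

For $0\oplus\chi_{c_0}\oplus V(c,T,s)$, the three underlying spaces are $\ker E$, $\ker D$ and $\overline{\operatorname{ran}D}$. By the same argument, every similarity respects them. This proves uniqueness.

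### Part (d)

If $1\notin\operatorname{Sp}T$, the contour in (4) can be moved inside $0<\operatorname{Im}z<\alpha$. There $e_0-\lambda_0(\lambda_0-e^z)^{-1}$ decays exponentially at both ends, and so does $e_j$ for $j\ne0$. In particular $e_0(\log T)$ is bounded.

Let $j\ne0$. Since $\int\psi(u+z)^2du=1/(6\lambda_0^2)$, we have on $\mathcal C$
$$s_je_j(\log T)=6\lambda_0^2\int\big[s_j\psi(u+\log T)\big]\,\big[(\psi(u+\cdot)e_j)(\log T)\big]\,du.$$
The first bracket has constant norm, by covariance. The norm of the second is integrable in $u$, by (4). So $s_je_j(\log T)$ is bounded. ∎

## 6. Contractive representations

Let $V$ be non-degenerate with $\|V\|\le1$. Lemma 5 and Steps 1–4 apply without changing the inner product, although $K_0$ and $K_1$ are not yet known to be orthogonal. Each $\sum_jf_j(u)\otimes\sigma_j$ is a contraction. Inner products are linear in the second variable.

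### Proof of Theorem 2

Define $d$ on $K_0+\mathcal C$ by $d=0$ on $K_0$ and $d=s_3T$ on $\mathcal C$. For $\xi\in K_0+\mathcal C$, (P2) and (4) give
$$\big(f_0(u)\pm f_3(u)\big)\xi=\xi\pm i\kappa e^ud\xi+o(e^u)\qquad(u\to-\infty).$$
The operators $f_0(u)\pm f_3(u)$ are the diagonal entries of a contraction. Taking norms gives $\operatorname{Im}\langle\xi,d\xi\rangle=0$, so $d$ is symmetric. Since $d\mathcal C=\mathcal C$, it follows that $K_0\perp K_1$.

Now work on $K_1$. As $\pm i\notin\Sigma_\alpha$,
$$(d\pm i)\mathcal C\supset(d^2+1)\mathcal C=(T^2+1)\mathcal C=\mathcal C.$$
So $d$ is essentially selfadjoint. Denote its closure again by $d$. The bounded operators $(1+T^2)^{-1}$ and $(1+d^2)^{-1}$ agree on $\mathcal C$, so $T^2=d^2$.

The operator $T$ is sectorial of angle less than $\pi/2$. Uniqueness of sectorial square roots [H, §3.1] gives $T=|d|$. Hence $s_3=\operatorname{sign}d$.

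Put $s_\pm=(s_1\pm is_2)/2$. The off-diagonal entries
$$f_1(u)\pm if_2(u)=2e_1(u+\log T)s_\pm$$
are contractions. By (P1), $|2e_1(x)|^2=e^{2nx}/(1+e^{2nx})$, which tends to 1 as $x\to+\infty$. Letting $u\to+\infty$ and using the spectral theorem for $T$, we get $\|s_\pm\xi\|\le\|\xi\|$ on $\mathcal C$.

Thus $s_+$ and $s_-$ give mutually inverse contractions between the two eigenspaces of $s_3$. Hence $s_-=s_+^*$, and $s_1$ is a selfadjoint unitary. It follows that $(c,\,0\oplus d,\,0\oplus s_1)$ is a $G$-triple. By (2), $V$ is given by (1), and so it is unitary.

It remains to treat $W_\theta$. The following arguments apply to both groups, for $0<\theta<\alpha$.

- Its triple is admissible, so it is a non-degenerate representation by Theorem 1(a).
- Its norm is $\sup_x\|\sum_je_j(x+i\theta)\hat\sigma_j\otimes\sigma_j\|\ge1$. By the three-lines theorem this tends to 1 as $\theta\to0$.
- It is not invertible, since $e_j(x+i\theta)\to0$ as $x\to+\infty$.
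- Here $\operatorname{Sp}T=e^{i\theta}[0,\infty)$. By Theorem 1(c), different values of $\theta$ give non-similar representations.

Finally, a closed invariant subspace of $W_\theta$ is invariant under $U_t=e^{-itX}$, hence under the $f_j(u)$ and $\Psi(\mathcal D)$. By analytic continuation it is invariant under all resolvents of $e^Y$, and so under the spectral projections of $Y$. It therefore has the form $L^2(\mathbb R)\otimes L$. Invariance under $\hat\sigma_j\psi(Y+i\theta)$ forces $L=0$ or $L=\mathbb C^m$. ∎

### Proof of Theorem 3

For $G^+$ and $\xi\in K_0+\mathcal C$, (P2) and (4) give
$$f_0(u)\xi=\xi+i\kappa e^uD\xi+o(e^u)\qquad(u\to-\infty).$$
Only one sign occurs, so contractivity gives only $\operatorname{Im}\langle\xi,D\xi\rangle\ge0$.

The space $K_0+\mathcal C$ is a core for $D$, because $\lambda_0-D$ maps it onto itself. Also $\operatorname{Im}\lambda_0<0$. By the Lumer–Phillips theorem, $iD$ generates a contraction semigroup. The kernel and range of such a generator are orthogonal. Hence $V=\chi_{c_0}\oplus V(c_1,T)$.

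Conversely, let $(c,D)$ be as in the theorem. Then $\operatorname{Sp}T\subset\Sigma_\pi$ and $\pi<\alpha$, so $(c_1,T)$ is a sectorial triple. By (P1), for real $x$,
$$|\Phi(x)|=1,\qquad|\Phi(x+i\pi)|^2=(1+e^{2\pi x/\hbar})^{-1}.$$
The three-lines theorem gives $|\Phi|\le1$ on $0\le\operatorname{Im}z\le\pi$.

For $\varepsilon>0$, apply von Neumann's inequality for the half-plane [H, §7.1] to $\lambda\mapsto\Phi(\log\lambda)/(1-i\varepsilon\lambda)$. It gives
$$\|(1-i\varepsilon T)^{-1}\Phi(\log T)\xi\|\le\|\xi\|\qquad(\xi\in\mathcal C).$$
Letting $\varepsilon\to0$ yields $\|\Phi(\log T)\|\le1$. By Theorem 1(a), $\chi_{c_0}\oplus V(c_1,T)$ is a non-degenerate contractive representation. It determines $c$ by (7) and $D$ by (13), so the correspondence is bijective.

For $0<\theta\le\pi$, the pair $c=e^{-X}$, $D=e^{i\theta}e^Y$ satisfies the hypotheses. The corresponding representation is $W_\theta$, which was shown above to be non-invertible. ∎
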